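\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ratios of Bogoliubov functionals and uniqueness of Gibbs measures
for positive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-1cm}

\begin{abstract}
The uniqueness theorem of Kondratiev, Kuna and Oliveira for Gibbs measures
with a positive pair potential is derived from one real-variable identity for
the logarithm of the Bogoliubov functional. The proof works directly in
infinite volume, assumes no Ruelle bound, and replaces the condition
$C(\beta)<e^{-1}$ by $C(\beta)<1$. A few more lines give the optimal condition
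$C(\beta)\leq e$.
\end{abstract}

\section{Introduction}

A state $\mu$ of a continuous particle system is encoded by its Bogoliubov
functional
$$
L_\mu(\theta)=\int_\Gamma\prod_{x\in\gamma}(1+\theta(x))\,d\mu(\gamma),
$$
see \cite{Bog46}, \cite{Naz85}. For a Gibbs state with pair potential $\phi$,
intensity measure $\sigma$ and inverse temperature $\beta$, this functional
solves the Bogoliubov equation. Yu.~G.~Kondratiev, T.~Kuna and M.~J.~Oliveira
used that equation to prove the main equilibrium result of their paper
\cite[Theorem 23]{KKO05}: if $\phi\geq 0$ and
\begin{equation}
C(\beta):=\esssup_{x\in X}\int_X\left|e^{-\beta\phi(x,y)}-1\right|d\sigma(y)
\label{Cbeta}
\end{equation}
is smaller than $e^{-1}$, then at most one Gibbs measure satisfies the Ruelle
bound. Our aim is an elementary proof of this theorem.

The argument of \cite{KKO05} extends $L_\mu$ to an entire functional on
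$L^1(\sigma)$, represents its differentials by kernels, and solves a fixed
point problem in a weighted Banach space of such functionals. The classical
argument \cite{Ru63}, \cite{Ru69}, presented for general spaces in
\cite{Ja19}, derives the Kirkwood-Salsburg hierarchy for the correlation
functions of all orders and solves it in a weighted space of sequences.
E.~Meeron \cite{Me70} reached $C(\beta)<1$ by an interpolation combined with
recurrences for correlation functions. Later proofs of that bound use the
Dobrushin criterion (under further assumptions on $\phi$) \cite{HZ22} or
disagreement percolation \cite{BL23}. M.~Michelen and W.~Perkins obtained
$C(\beta)<e$ on $\R^d$ from a recursion for finite volume densities
\cite{MP23}. By means of tree recursions of infinite depth they then refined
this bound and extended it to metric spaces, under a regularity condition on
$\sigma$ \cite{MP25}. For exponentially decaying potentials on $\R^d$, the
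spectral gap method of \cite{GJ26} can go much further.

The proof given here needs only the equation that defines Gibbs measures
(Section \ref{S2}) and the values of $L_\mu$ for $-1\leq\theta\leq 0$
(Section \ref{S3}). The derivative of $\log L_\mu$ is a ratio of two values of
$L_\mu$, and this ratio lies in $(0,1]$. If $\delta$ is the uniform distance
between the ratios of two Gibbs measures, then one integration gives
$$
\delta\leq C(\beta)\,\delta .
$$
This proves uniqueness (Section \ref{S4}, Theorem \ref{Main}). There is no
holomorphy, hierarchy, weighted norm, coupling, or thermodynamic limit in the
argument. Section \ref{S5}, which is not needed for the theorem of
\cite{KKO05}, extends the result to $C(\beta)\leq e$.

The ingredients have precedents. The integration of the Bogoliubov equation
along segments occurs in \cite[Proposition 18]{KKO05}, and the use of an
interpolation to pass the bound $e^{-1}$ goes back to \cite{Me70}. The closest
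works are \cite{MP23} and \cite{MP25}. Up to an activity factor, our ratio is
their one-point density. Our identity (\ref{Log}) is a variant of their
recursion, in which a segment replaces an interpolation through growing balls,
and the square root substitution of Section \ref{S5} is taken from
\cite{MP25}. What we add is the short route: along segments the identity holds
for every infinite volume Gibbs measure by a direct computation, and a supremum
over all arguments of the functional closes the estimate in one step.

\section{Gibbs measures on configuration spaces\label{S2}}

Let $X$ be a locally compact second countable Hausdorff space, for instance a
Riemannian manifold as in \cite{KKO05}, and let $\sigma$ be a non-atomic Radon
measure on $X$. We write $\Vert\cdot\Vert$ for the norm of $L^1(\sigma)$. The
space $\Gamma$ of locally finite subsets of $X$ carries its usual
$\sigma$-algebra $\mathcal{B}(\Gamma)$, generated by the maps
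$\gamma\mapsto|\gamma\cap\Lambda|$ with $\Lambda$ a relatively compact Borel
set.

Fix $\beta>0$ and a positive pair potential, that is, a symmetric measurable
function $\phi:X\times X\to[0,+\infty]$, with $C(\beta)<\infty$. Put
$$
b_x(y):=e^{-\beta\phi(x,y)}\in[0,1],\qquad
X_0:=\{x\in X:\Vert 1-b_x\Vert\leq C(\beta)\}.
$$
By (\ref{Cbeta}), $\sigma(X\setminus X_0)=0$. All products below have factors
in $[0,1]$, so each is defined as the infimum of its finite partial products.

As in \cite{KKO05}, a probability measure $\mu$ on $\Gamma$ is a
\emph{Gibbs measure} for $\phi$, $\sigma$, $\beta$ if it satisfies the
Georgii-Nguyen-Zessin equation \cite{NZ79}
\begin{equation}
\int_\Gamma\sum_{x\in\gamma}H(x,\gamma\setminus\{x\})\,d\mu(\gamma)
=\int_X\int_\Gamma H(x,\gamma)\prod_{y\in\gamma}b_x(y)\,d\mu(\gamma)\,d\sigma(x)
\label{GNZ}
\end{equation}
for every measurable $H:X\times\Gamma\to[0,\infty)$. The product on the right
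is the Boltzmann factor $\exp(-\beta\sum_{y\in\gamma}\phi(x,y))$.

\section{Bogoliubov functionals\label{S3}}

It is convenient to use $w=1+\theta$ as the variable.

\begin{definition}
Let $\W$ be the set of measurable functions $w:X\to[0,1]$ with
$\Vert 1-w\Vert<\infty$. For a probability measure $\mu$ on $\Gamma$ we set
$$
Z_\mu(w):=L_\mu(w-1)=\int_\Gamma\prod_{x\in\gamma}w(x)\,d\mu(\gamma),\qquad
w\in\W.
$$
\end{definition}

The set $\W$ is convex and contains $b_x$ for $x\in X_0$. It is closed under
multiplication, because $1-vw\leq(1-v)+(1-w)$. The functional $Z_\mu$ is
non-decreasing and $Z_\mu(1)=1$. We include the proof of the following standard
fact.

\begin{lemma}
\label{Det}If $Z_\mu=Z_\nu$ on $\W$, then $\mu=\nu$.
\end{lemma}

\noindent
\textbf{Proof.} Take disjoint relatively compact Borel sets
$\Lambda_1,\dots,\Lambda_n$, and let $w$ equal $z_i\in[0,1]$ on $\Lambda_i$ and
$1$ elsewhere. As a function of $z_1,\dots,z_n$, $Z_\mu(w)$ is the generating
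function of the numbers $|\gamma\cap\Lambda_i|$, so it determines their joint
law. The events depending on finitely many such numbers form an algebra which
generates $\mathcal{B}(\Gamma)$.\hfill$\blacksquare$

\section{The Bogoliubov equation in logarithmic form\label{S4}}

\begin{proposition}
\label{Prop}Let $\mu$ be a Gibbs measure. Then $Z_\mu>0$ on $\W$, so that
$$
r_\mu(x,w):=\frac{Z_\mu(wb_x)}{Z_\mu(w)}\in(0,1],\qquad x\in X_0,\ w\in\W.
$$
Moreover, for $v\leq w$ in $\W$ and $w_t:=v+t(w-v)$,
\begin{equation}
\log\frac{Z_\mu(w)}{Z_\mu(v)}
=\int_0^1\int_{X_0}(w-v)(y)\,r_\mu(y,w_t)\,d\sigma(y)\,dt.
\label{Log}
\end{equation}
\end{proposition}

\noindent
\textbf{Proof.} Put $h:=w-v\geq 0$ and $f(t):=Z_\mu(w_t)$. By (\ref{GNZ}), the
sum $\sum_{x\in\gamma}h(x)$ has $\mu$-expectation at most
$\Vert h\Vert<\infty$. Whenever this sum is finite,
$$
\prod_{x\in\gamma}w_s(x)-\prod_{x\in\gamma}v(x)
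=\int_0^s\sum_{x\in\gamma}h(x)\prod_{y\in\gamma\setminus\{x\}}w_t(y)\,dt,
\qquad 0\leq s\leq 1.
$$
For finite $\gamma$ this is the product rule. For infinite $\gamma$ it follows
by exhausting $\gamma$ by finite subsets and using dominated convergence, since
the term indexed by $x$ is at most $h(x)$. Integrate with respect to $\mu$, and
apply Tonelli's theorem and (\ref{GNZ}) with
$H(x,\gamma)=h(x)\prod_{y\in\gamma}w_t(y)$. We find that $f$ is absolutely
continuous and that, for almost all $t$,
\begin{equation}
f'(t)=\int_{X_0}h(y)\,Z_\mu(w_tb_y)\,d\sigma(y)\leq\Vert h\Vert f(t).
\label{Der}
\end{equation}
Hence $f(1)\leq e^{\Vert h\Vert}f(0)$, and the choice $w=1$ shows that
$Z_\mu(v)>0$ for every $v\in\W$. Thus $f\geq f(0)>0$. Dividing the equality in
(\ref{Der}) by $f(t)$ and integrating over $[0,1]$ gives (\ref{Log}).
\hfill$\blacksquare\medskip$

The next statement contains \cite[Theorem 23]{KKO05}.

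\begin{theorem}
\label{Main}Let $\phi$ be a positive pair potential with $C(\beta)<1$. Then
there is at most one Gibbs measure for $\phi$, $\sigma$, $\beta$.
\end{theorem}

\noindent
\textbf{Proof.} Given Gibbs measures $\mu$ and $\nu$, let
$$
\delta:=\sup_{x\in X_0,\,w\in\W}|r_\mu(x,w)-r_\nu(x,w)|\leq 1.
$$
Subtracting the identities (\ref{Log}) for $\mu$ and $\nu$, we obtain
\begin{equation}
\left|\log\frac{Z_\mu(w)}{Z_\mu(v)}-\log\frac{Z_\nu(w)}{Z_\nu(v)}\right|
\leq\delta\,\Vert w-v\Vert,\qquad v\leq w\ \hbox{ in }\W.
\label{Lip}
\end{equation}
Choose $v=wb_x$ with $x\in X_0$, so that $\Vert w-v\Vert\leq C(\beta)$. Since
$|p-q|\leq|\log p-\log q|$ for $p,q\in(0,1]$,
$$
|r_\mu(x,w)-r_\nu(x,w)|\leq|\log r_\mu(x,w)-\log r_\nu(x,w)|
\leq C(\beta)\,\delta.
$$
Therefore $\delta\leq C(\beta)\delta$, that is, $\delta=0$. Now (\ref{Lip})
with $w=1$ says that $Z_\mu=Z_\nu$, and $\mu=\nu$ by Lemma \ref{Det}.
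\hfill$\blacksquare$

\begin{remark}
Each use of the Bogoliubov equation moves the argument of $L_\mu$ by up to
$C(\beta)$ in $L^1(\sigma)$. In \cite{KKO05} this displacement is absorbed by a
weight $e^{-\alpha\Vert\theta\Vert}$, which leads to the contraction constant
$e^{\alpha C(\beta)}/\alpha\geq eC(\beta)$. The ratios $r_\mu$ are estimated
uniformly on $\W$, so both the weight and the factor $e$ disappear.
\end{remark}

\section{The optimal constant\label{S5}}

Comparing the square roots of the ratios enlarges the range further. The result
is the bound of \cite{MP23}, here with its endpoint and with no regularity
condition on $\sigma$.

\begin{theorem}
\label{Opt}The conclusion of Theorem \ref{Main} holds whenever
$C(\beta)\leq e$.
\end{theorem}

\noindent
\textbf{Proof.} Given Gibbs measures $\mu$ and $\nu$, let $\varepsilon\leq 1$
be the supremum of $|\sqrt{r_\mu}-\sqrt{r_\nu}|$ over $X_0\times\W$, and
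suppose that $\varepsilon>0$. Fix $x\in X_0$ and $w\in\W$, and take $v=wb_x$ in
(\ref{Log}). The measure $dm:=(w-v)(y)\,dt\,d\sigma(y)$ on $[0,1]\times X_0$
has mass at most $e$. Let $s_\mu$ be the $L^2(m)$-norm of
$(t,y)\mapsto\sqrt{r_\mu(y,w_t)}$, and define $s_\nu$ likewise. With
$g(s):=e^{-s^2/2}$, identity (\ref{Log}) reads
$$
\sqrt{r_\mu(x,w)}=g(s_\mu),\qquad\sqrt{r_\nu(x,w)}=g(s_\nu).
$$
By the triangle inequality in $L^2(m)$, the pair $(s_\mu,s_\nu)$ belongs to the
compact set
$$
Q:=\left\{(s,s')\in[0,\sqrt e\,]^2:|s-s'|\leq\sqrt e\,\varepsilon\right\},
$$
which does not depend on $x$ or $w$. Hence
$\varepsilon\leq\max_Q|g(s)-g(s')|$. But $|g'(s)|=se^{-s^2/2}<e^{-1/2}$ for all
$s\geq 0$ other than $s=1$, so $|g(s)-g(s')|<\varepsilon$ at every point of
$Q$, a contradiction. Thus $r_\mu=r_\nu$. Then (\ref{Log}) with $w=1$ gives
$Z_\mu=Z_\nu$, and Lemma \ref{Det} applies.\hfill$\blacksquare$

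\begin{remark}
For general positive potentials the constant $e$ cannot be increased. As in
\cite{MP25}, the obstruction comes from trees. In the hard-core model with
activity $\lambda$ on the $D$-regular tree, a vertex is occupied, given all
other vertices, with probability $\lambda/(1+\lambda)$ if no neighbour is
occupied, and with probability $0$ otherwise. For $D\geq 3$ and
$\lambda>\lambda_D:=(D-1)^{D-1}/(D-2)^D$, there is more than one law with this
property \cite{Ke85}. Since $D\lambda_D\to e$, for any $c>e$ we may choose $D$
and $\lambda>\lambda_D$ with $D\lambda<c$.

Label the vertices by the integers and put $X=\R$, $I_n=[n,n+1)$ and
$d\sigma=z\,dx$, where $z=\log(1+\lambda)$. Let $\phi=+\infty$ on
$I_n\times I_k$ if $n$ and $k$ are neighbours in the tree, and $\phi=0$
elsewhere. Then $C(\beta)=Dz<c$. Starting from a hard-core law, fill the
intervals of the occupied vertices independently with Poisson configurations of
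intensity $\sigma$, conditioned to be non-empty. Given the configuration
outside $I_n$, the configuration in $I_n$ is empty if a neighbour of $n$ is
occupied. Otherwise it is Poisson, because $1/(1+\lambda)=e^{-z}$. The Mecke
identity \cite{Me67}, which is (\ref{GNZ}) with $b_x\equiv 1$ for the Poisson
measure, therefore gives (\ref{GNZ}) for all $H$ vanishing when $x\notin I_n$.
Summing over $n$ gives it for all $H$. The occupied vertices can be read off
from the configuration, so different hard-core laws yield different Gibbs
measures.
\end{remark}

\end{document}
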